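\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{introperc}{Theorem \ref{t:perc}}
\newtheorem*{introlevel}{Theorem \ref{t:level}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Short proofs for the topological Hausdorff dimension]
{The topological Hausdorff dimension: Short proofs of the percolation
and level set theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balka, Buczolich and Elekes introduced the topological Hausdorff dimension
and proved two main theorems about it. We give simpler, self-contained
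proofs of both, at full strength.

The first theorem states that for every $d\in[0,2)$ the topological Hausdorff
dimension of Mandelbrot's fractal percolation passes $d$ at a critical
probability strictly between $0$ and $1$. The known proof constructs a
Cantor family of well separated curves. We need only one continuum, made of
complete rows and columns, which avoids a given set of small Hausdorff content.

The second theorem determines the Hausdorff dimension of the level sets of the
generic continuous function on a compact metric space. We derive it directly
from the definition, using no results of topological dimension theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How large a set must be removed from a metric space in order to break it
into small pieces? Measuring the removed set by its topological dimension
leads back to the topological dimension $\dim_t$. Balka, Buczolich and
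Elekes \cite{BBE} measured it by its Hausdorff dimension $\dim_H$ and
arrived at the following notion. All dimensions of the empty set are $-1$.

\begin{definition}
The \emph{topological Hausdorff dimension} $\dim_{tH}X$ of a non-empty metric
space $X$ is the infimum of those $d$ for which the open sets $U$ with
$\dim_H\partial U\le d-1$ form a basis of $X$. Here $\inf\emptyset=\infty$.
\end{definition}

The paper \cite{BBE} culminates in two applications, each with its own main
theorem. Our aim is to simplify the proofs of both.

\bigskip

Section~\ref{s:perc} deals with the limit set $M$ of fractal percolation in
the unit square, with $n\times n$ subdivision and retention probability $p$.
Chayes, Chayes and Durrett \cite{CCD} showed that non-trivial connected
subsets of $M$ appear at a critical probability in $(0,1)$. This is the case
$d=0$ of the next result, which is \cite[Theorem~6.2]{BBE}.

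\begin{introperc}[Balka--Buczolich--Elekes]
Let $n\ge2$ and $0\le d<2$. There is a number $p_c^{(d,n)}\in(0,1)$ with the
following property. For $p<p_c^{(d,n)}$ we have $\dim_{tH}M\le d$ almost
surely, while for $p>p_c^{(d,n)}$ we have $\dim_{tH}M>d$ almost surely on the
event $M\ne\emptyset$.
\end{introperc}

The difficulty is to show that $p_c^{(d,n)}<1$, and the only proof we know of
is the original one. It uses a case analysis to route $N-2$ non-overlapping
walks through an $N\times N$ grid with a missing square, and iterates this to
obtain a Cantor family of continua. It then shows that these continua are
disjoint and that the map sending them to their starting points is Lipschitz.
A stochastic domination argument passes from large $N$ to the given $n$.

We reverse the order of the choices. A set $A$ of small dimension is given
first, and we look for a single continuum avoiding it. To this end we erase
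the squares in which a cover of $A$ is concentrated. Each remaining square
loses fewer than $N/2$ of its $N^2$ sub-squares, so most of its rows and
columns are complete, and these fit together by the pigeonhole principle. No
routing, separation estimate, Lipschitz map or comparison of different
percolation processes is needed.

The probabilistic ingredients are classical, and we include their short proofs.
Lemma~\ref{l:good} is the recursion of \cite{CCD}, applied to several
generations at once, and Lemma~\ref{l:01} is the usual zero-one law for
inherited properties of branching processes, see \cite[Chapter~5]{LP}.
Following a small cover down a tree by means of a weight is also a known
device, found in Lutz's gales \cite{Lu} and in potential games \cite{BHNS}.
Our contribution is to combine such a weight with complete rows and columns
in order to bound $\dim_{tH}$ from below.

\bigskip

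In Section~\ref{s:level} we turn to level sets. Let $C(K)$ be the space of
continuous real functions on $K$ with the supremum norm. We prove
\cite[Theorem~7.12]{BBE} in its stronger form \cite[Theorem~7.13]{BBE}.

\begin{introlevel}[Balka--Buczolich--Elekes]
Every compact metric space $K$ with $\dim_tK>0$ has a $G_\delta$ subset $G$
such that $\dim_HG=\dim_{tH}K-1$ and the generic $f\in C(K)$ has the following
properties.
\begin{enumerate}[(i)]
\item It is one-to-one on $K\setminus G$, and all its level sets have
Hausdorff dimension at most $\dim_{tH}K-1$.
\item If $d<\dim_{tH}K$ then $\dim_Hf^{-1}(y)\ge d-1$ for all $y$ in some
non-degenerate interval.
\end{enumerate}
\end{introlevel}

The proof of (i) in \cite{BBE} goes through a decomposition theorem, which
rests on the separation and sum theorems for dimension zero. It then uses
generic injectivity on zero-dimensional compact spaces and a lemma on
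restrictions of generic functions. Balka's extensions to maps into
$\mathbb R^n$ \cite{B1,B2} rely on dimension theory as well. We replace these
steps by one perturbation and the Borel--Cantelli argument.

The perturbation is the standard one from the zero-dimensional case. The cuts
to which we apply it are close relatives of the covering description of
$\dim_{tH}$ in \cite[Section~3]{BBE} and \cite[Theorem~4.4]{B1}, and we claim
no novelty for the notion itself. Part (ii) already had a short proof, and
our Lemma~\ref{l:lower} is a direct form of \cite[Lemma~7.11]{BBE}.

\bigskip

No result of \cite{BBE,B1,B2} is used in our proofs. We close with a problem in
Section~\ref{s:open}.

\section{Preliminaries}

The open ball with center $x$ and radius $r$ is $U(x,r)$. A \emph{continuum}
is a non-empty compact connected metric space. Recall that a decreasing
sequence of continua intersects in a continuum. A property holds for the
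\emph{generic} $f\in C(K)$ if it holds on a countable intersection of dense
open sets. By Baire's theorem such an intersection is non-empty.

For $s>0$ the \emph{Hausdorff content} of a set $A$ is
\[
\mathcal H^s_\infty(A)=\inf\Big\{\sum_{i}(\diam E_i)^s:
A\subseteq\bigcup_{i}E_i\Big\},
\]
where the covers are countable, and
$\dim_HA=\inf\{s>0:\mathcal H^s_\infty(A)=0\}$ for $A\neq\emptyset$. The
content is countably subadditive. The sets $E_i$ can be taken to be open, so a
set of content less than $\delta$ has an open neighborhood of content less
than $\delta$. If $\mathcal H^s_\infty(A)<1$ and $t\ge s$ then
$\mathcal H^t_\infty(A)\le\mathcal H^s_\infty(A)$.

Similarities clearly preserve $\dim_{tH}$. It is also monotone, because
$\partial_X(U\cap X)\subseteq\partial_YU$ for $X,U\subseteq Y$. Since only the
empty set has negative Hausdorff dimension, $\dim_{tH}X\le0$ if $X$ has a
basis of clopen sets, and $\dim_{tH}X\ge1$ otherwise. By definition,
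$\dim_tX>0$ means that the second case occurs.

\section{Application I: Fractal percolation}\label{s:perc}

Let $N\ge2$ be an integer. The \emph{$N$-adic squares of level $k$} are the
$N^{2k}$ closed grid squares of side $N^{-k}$ in $[0,1]^2$. We write $\ell(Q)$
for the side of $Q$. The \emph{children} of $Q$ are the $N^2$ squares of the
next level contained in it. They form the $N$ \emph{rows} and the $N$
\emph{columns} of $Q$.

Fix an integer $n\ge2$, and attach independent uniform random variables
$\xi_Q\in[0,1]$ to the $n$-adic squares of positive level. Given $p\in(0,1)$,
call $Q$ \emph{erased} if $\xi_Q>p$, and \emph{alive} if it is contained in no
erased square. Let $Z_k$ be the number and $M_k$ the union of the alive
$n$-adic squares of level $k$. The limit set of \emph{fractal percolation} is
$M=\bigcap_kM_k$. In this realization $M$ increases with $p$.

\begin{theorem}[Balka--Buczolich--Elekes]\label{t:perc}
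Let $n\ge2$ and $0\le d<2$. There is a number $p_c^{(d,n)}\in(0,1)$ with the
following property. For $p<p_c^{(d,n)}$ we have $\dim_{tH}M\le d$ almost
surely, while for $p>p_c^{(d,n)}$ we have $\dim_{tH}M>d$ almost surely on the
event $M\ne\emptyset$.
\end{theorem}

The measurability of $\{\dim_{tH}M\le d\}$ is taken for granted in \cite{BBE}.
We verify it in Fact~\ref{f:meas}, independently of the results of this section.

\subsection{A deterministic lower estimate}

For a family $\mathcal F$ of $N$-adic squares define the compact set
\[
L(\mathcal F)=\bigcap_{k=0}^\infty\,\bigcup\{Q\in\mathcal F:
Q\text{ has level }k\}.
\]
The main step is the following.

\begin{theorem}\label{t:det}
Let $0<s<1$ and $N^s+1\le N/2$. If $[0,1]^2\in\mathcal F$ and every member of
$\mathcal F$ has at most one child outside $\mathcal F$, then
$\dim_{tH}L(\mathcal F)\ge1+s$.
\end{theorem}

Its proof needs one lemma.

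\begin{lemma}\label{l:rows}
If $[0,1]^2\in\mathcal F$ and every member of $\mathcal F$ has fewer than
$N/2$ children outside $\mathcal F$, then $L(\mathcal F)$ contains a continuum
of diameter at least $1$.
\end{lemma}

\begin{proof}
Call a row or a column \emph{complete} if all its squares are in $\mathcal F$.
In each $Q\in\mathcal F$ more than half of the rows and more than half of the
columns are complete. Let $\mathcal C_0=\{[0,1]^2\}$, and let
$\mathcal C_{k+1}\subseteq\mathcal F$ consist of the squares in the complete
rows and columns of the members of $\mathcal C_k$.

Join two squares of $\mathcal C_k$ if they share a side. This graph is
connected, by induction on $k$. Indeed, inside one $Q\in\mathcal C_k$ every
complete row crosses every complete column. If $Q,Q'\in\mathcal C_k$ share a
vertical side then, by the pigeonhole principle, some complete row of $Q$ is
continued by a complete row of $Q'$. For a horizontal side the same holds
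with columns.

Thus the sets $\bigcup\mathcal C_k$ are decreasing continua. They all meet both
vertical sides of $[0,1]^2$, since a row of $Q$ meets both vertical sides of
$Q$. Their intersection is the required continuum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}]
Suppose that $X=L(\mathcal F)$ satisfies $\dim_{tH}X<1+s$. Cover $X$ by finitely
many relatively open sets of diameter less than $1$ whose boundaries in $X$
have Hausdorff dimension less than $s$. Let $A$ be the union of these
boundaries. A continuum in $X$ of diameter at least $1$ meets one of the open
sets without being contained in it, so it meets $A$. We will find such a
continuum disjoint from $A$.

As $\mathcal H^s_\infty(A)=0$, we can cover $A$ by discs $E_i$ with
$\sum_i(\diam E_i)^s<1/(4N)$. Define $k_i\ge 0$ by
$N^{-k_i-1}\le\diam E_i<N^{-k_i}$. Then $E_i$ meets at most four squares of
level $k_i$. Let $\mathcal R$ be the family of these squares, for all $i$. We have
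\[
\sum_{R\in\mathcal R}\ell(R)^s\le4N^s\sum_i(\diam E_i)^s<1.
\]
For an $N$-adic square $Q$ put
\[
w(Q)=\sum_{R\in\mathcal R,\ R\subseteq Q}\ell(R)^s,
\]
and call $Q$ \emph{light} if $w(Q)<\ell(Q)^s$. The unit square is light, and no
member of $\mathcal R$ is. If a light square $Q$ has $h$ children that are not
light, then
\[
h\,(\ell(Q)/N)^s\le w(Q)<\ell(Q)^s,
\]
so $h<N^s$.

Let $\mathcal F'$ consist of the light members of $\mathcal F$. Each of them
has fewer than $N^s+1\le N/2$ children outside $\mathcal F'$. By
Lemma~\ref{l:rows}, $L(\mathcal F')\subseteq X$ contains a continuum of
diameter at least $1$. But no light square of level $k_i$ meets $E_i$, so
$L(\mathcal F')\cap A=\emptyset$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:perc}}

The first lemma provides a family to which Theorem~\ref{t:det} applies. The
second one turns positive probability into an almost sure statement.

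\begin{lemma}\label{l:good}
Let $N=n^j$ with $j\ge1$, and let $p\ge1-N^{-6}/4$. With probability at least
$1-N^{-4}$ there is a family $\mathcal F$ of $N$-adic squares such that
$[0,1]^2\in\mathcal F$, every member of $\mathcal F$ has at most one child
outside $\mathcal F$, and $L(\mathcal F)\subseteq M$.
\end{lemma}

\begin{proof}
Call an $N$-adic square $Q$ \emph{$0$-bad} if one of the
$n^2+n^4+\dots+n^{2j}\le2N^2$ many $n$-adic squares $R\subsetneq Q$ with
$\ell(R)\ge\ell(Q)/N$ is erased. Call it \emph{$(m+1)$-bad} if it is $0$-bad
or at least two of its $N^2$ children are $m$-bad. The probability $q_m$ that
$Q$ is $m$-bad does not depend on $Q$, and distinct children are $m$-bad
independently. Hence
\[
q_0\le2N^2(1-p)\le\tfrac12N^{-4}\quad\text{and}\quad
q_{m+1}\le q_0+\tfrac12N^4q_m^2 .
\]
By induction, $q_m\le N^{-4}$ for all $m$, and every $m$-bad square is
$(m+1)$-bad.

Call $Q$ \emph{good} if it is $m$-bad for no $m$. Then $[0,1]^2$ is good with
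probability at least $1-N^{-4}$. A good square has at most one child that is
not good, since two such children would be $m$-bad for a common $m$. If a good
square is alive then so are all its children, since it is not $0$-bad.
Therefore, when $[0,1]^2$ is good, we can let $\mathcal F$ consist of the
$N$-adic squares that are both good and alive. Its members of level $k$ lie in
$M_{jk}$, so $L(\mathcal F)\subseteq M$.
\end{proof}

\begin{lemma}\label{l:01}
If $\theta=P(\dim_{tH}M\le d)<1$ then $P(\dim_{tH}M\le d,\ M\ne\emptyset)=0$.
\end{lemma}

\begin{proof}
Given the first $k$ levels, the alive squares of level $k$ produce $Z_k$
independent subsets of $M$, each distributed as a similar copy of $M$. By
monotonicity, the conditional probability that $\dim_{tH}M\le d$ is at most
$\theta^{Z_k}$. So for all $k,m\ge1$
\[
P(\dim_{tH}M\le d,\ M\ne\emptyset)\le P(0<Z_k\le m)+\theta^m.
\]
Moreover, $(1-p)^{n^2m}P(0<Z_k\le m)\le P(Z_k>0,\ Z_{k+1}=0)$, and the last
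probability tends to $0$ as $k\to\infty$, because these events are pairwise
disjoint. Let $k\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:perc}]
The function $\theta(p)=P(\dim_{tH}M\le d)$ is non-increasing. By
Lemma~\ref{l:01} it suffices to show that
$p_c^{(d,n)}=\sup\{p:\theta(p)=1\}$ lies in $(0,1)$.

If $p<n^{-2}$ then $P(M\ne\emptyset)\le E(Z_k)=(n^2p)^k\to0$, so
$\theta(p)=1$. Next choose $s\in(0,1)$ with $1+s>d$, and a power $N$ of $n$
with $N^s+1\le N/2$. Lemma~\ref{l:good}, Theorem~\ref{t:det} and monotonicity
give $\theta(p)\le N^{-4}$ for $p\ge1-N^{-6}/4$. Thus
\begin{equation}\label{e:bounds}
n^{-2}\le p_c^{(d,n)}\le1-N^{-6}/4,
\end{equation}
as required.
\end{proof}

\begin{remark}
The longer construction in \cite{BBE} gives some information beyond the
theorem. It exhibits a family of disjoint continua, and for a fixed $N\ge 6$ it
yields the better bound $1+\log(N-2)/\log N$ in Theorem~\ref{t:det}. For
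Theorem~\ref{t:perc} it only matters that the bound tends to $2$.
\end{remark}

\section{Application II: Level sets of generic continuous functions}
\label{s:level}

Throughout this section $K$ is a compact metric space.

\begin{theorem}[Balka--Buczolich--Elekes]\label{t:level}
Every compact metric space $K$ with $\dim_tK>0$ has a $G_\delta$ subset $G$
such that $\dim_HG=\dim_{tH}K-1$ and the generic $f\in C(K)$ has the following
properties.
\begin{enumerate}[(i)]
\item It is one-to-one on $K\setminus G$, and all its level sets have
Hausdorff dimension at most $\dim_{tH}K-1$.
\item If $d<\dim_{tH}K$ then $\dim_Hf^{-1}(y)\ge d-1$ for all $y$ in some
non-degenerate interval.
\end{enumerate}
\end{theorem}

In particular, $\sup_y\dim_Hf^{-1}(y)=\dim_{tH}K-1$ for the generic $f$.

\subsection{Proof of Theorem~\ref{t:level}}

\begin{definition}
An open set $V\subseteq K$ is an \emph{$\varepsilon$-cut} if $K\setminus V$
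splits into finitely many disjoint compact \emph{pieces} of diameter less than
$\varepsilon$. For $0\le s<\infty$ we call $K$ \emph{$s$-cuttable} if for
every $k\ge1$ it has a $1/k$-cut $V_k$ with
$\mathcal H^{s+1/k}_\infty(V_k)<2^{-k}$.
\end{definition}

\begin{fact}\label{f:cut}
If $0\le s<\infty$ and $\dim_{tH}K\le s+1$ then $K$ is $s$-cuttable.
\end{fact}

\begin{proof}
Cover $K$ by finitely many open sets $U_i$ with $\diam U_i<1/k$ and
$\dim_H\partial U_i<s+1/k$. Let $V_k$ be an open neighborhood of
$\bigcup_i\partial U_i$ with $\mathcal H^{s+1/k}_\infty(V_k)<2^{-k}$. The sets
$U_i\setminus V_k$ are clopen in $K\setminus V_k$. Removing from each of them
the previous ones gives the pieces.
\end{proof}

\begin{lemma}\label{l:upper}
If $K$ is $s$-cuttable then there is a $G_\delta$ set $G$ with $\dim_HG\le s$
such that the generic $f\in C(K)$ is one-to-one on $K\setminus G$.
Consequently, all level sets of the generic $f$ have Hausdorff dimension at
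most $s$.
\end{lemma}

\begin{proof}
Let $G=\bigcap_m\bigcup_{k\ge m}V_k$. If $t>s$ then
$\mathcal H^t_\infty(G)\le\sum_{k\ge m}2^{-k}$ for all large $m$, so
$\dim_HG\le s$.

Fix the pieces of each $K\setminus V_k$, and let $\mathcal G_k$ be the set of
those $f\in C(K)$ that map them to pairwise disjoint sets. By compactness,
$\mathcal G_k$ is open. Let $f\in C(K)$ and $\varepsilon>0$. For all large $k$,
uniform continuity lets us assign distinct constants $c_i$ to the pieces $P_i$
of $K\setminus V_k$ so that $|c_i-f|\le\varepsilon$ on $P_i$. By Tietze's
theorem there is an $h\in C(K)$ with $\|h\|\le\varepsilon$ that equals $c_i-f$
on each $P_i$. Then $f+h\in\mathcal G_k$.

Thus $\bigcup_{k\ge m}\mathcal G_k$ is dense and open for every $m$, and the
generic $f$ belongs to infinitely many $\mathcal G_k$. Two distinct points of
$K\setminus G$ lie in different pieces of $K\setminus V_k$ for all large $k$,
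so such an $f$ separates them. Each of its level sets has at most one point
outside $G$, and the last assertion follows because $s\ge0$.
\end{proof}

\begin{lemma}\label{l:lower}
Let $0\le d<\dim_{tH}K$. For every $f$ in a dense open subset of $C(K)$ we have
$\dim_Hf^{-1}(y)>d-1$ for all $y$ in some non-degenerate interval.
\end{lemma}

\begin{proof}
By the definition of $\dim_{tH}$, there are $x\in K$ and $r>0$ such that
$\dim_H\partial U>d-1$ for every open $U$ with $x\in U\subseteq U(x,r)$. In
particular, the spheres $S_\rho=\{z:\dist(z,x)=\rho\}$ are non-empty for
$0<\rho<r$. Consider the open set
\[
\mathcal O=\{f\in C(K):f(x)<\min f(S_\rho)\text{ for some }\rho\in(0,r)\}.
\]
It is dense: given $f$ and $\varepsilon>0$, choose $\rho\in(0,r)$ with
$|f-f(x)|<\varepsilon$ on $S_\rho$, and add
$\varepsilon\min\{1,\dist(\cdot,x)/\rho\}$ to $f$.

Let $f\in\mathcal O$, take a corresponding $\rho$, and let
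$f(x)<y<\min f(S_\rho)$. The open set $U=\{z\in U(x,\rho):f(z)<y\}$ contains
$x$, and its closure misses $S_\rho$. Hence $\partial U\subseteq f^{-1}(y)$,
and so $\dim_Hf^{-1}(y)>d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:level}]
Put $s=\dim_{tH}K-1\ge0$. If $s<\infty$ then Fact~\ref{f:cut} and
Lemma~\ref{l:upper} give (i) with a $G_\delta$ set $G$ such that
$\dim_HG\le s$. If $s=\infty$, take $G=K$. Applying Lemma~\ref{l:lower} to all
rational $d\in[0,\dim_{tH}K)$ gives (ii). Finally, by adding a point we may
assume that $G\ne\emptyset$. Then $\dim_Hf^{-1}(y)\le\dim_HG$ for the generic
$f$ and all $y$, so (ii) forces $\dim_HG=s$.
\end{proof}

\subsection{A by-product: measurability}

The same lemmas settle the technical point postponed in Section~\ref{s:perc}.

\begin{corollary}\label{c:cut}
Let $0\le s<\infty$. Then $\dim_{tH}K\le s+1$ iff $K$ is $s$-cuttable.
\end{corollary}

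\begin{proof}
One direction is Fact~\ref{f:cut}. If $K$ is $s$-cuttable and
$\dim_{tH}K>s+1$, then Lemma~\ref{l:lower} with $d=s+1$ contradicts
Lemma~\ref{l:upper}.
\end{proof}

\begin{fact}\label{f:meas}
The event $\{\dim_{tH}M\le d\}$ is measurable for every $d\in[0,\infty)$.
\end{fact}

\begin{proof}
Fix $\varepsilon,t,\delta>0$. We claim that $M$ has an $\varepsilon$-cut $V$
with $\mathcal H^t_\infty(V)<\delta$ iff some $M_k$ has one. A cut of $M_k$
can be intersected with $M$. Conversely, given such a cut $V$ of $M$, enlarge
it to an open set $V'\subseteq\mathbb R^2$ with
$\mathcal H^t_\infty(V')<\delta$, and enlarge the pieces to disjoint open sets
$W_i\subseteq\mathbb R^2$ of diameter less than $\varepsilon$. By compactness,
$M_k\subseteq V'\cup\bigcup_iW_i$ for some $k$. Then $M_k\cap V'$ is a suitable
cut of $M_k$, with pieces $(M_k\setminus V')\cap W_i$.

Each $M_k$ takes finitely many values, so the existence of such a cut of $M$
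is a measurable event. Corollary~\ref{c:cut} now settles the case $d\ge1$. If
$d<1$ then $\dim_{tH}M\le d$ iff $M$ has a basis of clopen sets, that is, iff
$\emptyset$ is a $1/m$-cut of $M$ for all $m\ge1$. Here the same argument
applies with $V=V'=\emptyset$.
\end{proof}

\section{Open Problems}\label{s:open}

The estimate \eqref{e:bounds} is explicit, but we made no attempt to optimize
it, and we do not know the answer to the following question.

\begin{problem}
For fixed $n$, what is the order of magnitude of $1-p_c^{(d,n)}$ as $d\to2$?
\end{problem}

\end{document}
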